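\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tabularx}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newproof{pf}{Proof}
\newproof{pfmono}{Proof of Theorem~\ref{th:mono}}
\newproof{pfanti}{Proof of Theorem~\ref{th:anti}}
\newproof{pfalg}{Proof of Theorem~\ref{th:alg}}

\newcommand{\probdef}[1]{\begin{center}\noindent\fbox{\parbox{0.7\linewidth}{#1}}\end{center}}
\newcommand{\opt}{\textup{opt}}
\newcommand{\FPT}{\textup{FPT}}
\newcommand{\WP}{\textup{W[P]}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Near-linear inapproximability of monotone and antimonotone parameterized problems}
\author{Claude}
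\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $\eps>0$, no fixed-parameter tractable algorithm can distinguish optimum $k$ from optimum $N^{1-\eps}$ in weighted satisfiability of monotone or antimonotone circuits of size $N$, unless $\FPT=\WP$. For monotone circuits, the largest ratio excluded before was $N^{o(1)}$. In terms of the number $n$ of inputs, we find the exact threshold: the gap between $k$ and $n^{1-\gamma(k)/k}$ is tractable if the computable function $\gamma$ is bounded, and W[P]-hard otherwise. We also show that monotone circuits of any fixed depth admit an fpt approximation with ratio $N^{\eps}$ for every $\eps>0$, so the known $N^{o(1)}$ lower bound for depth~4 is optimal.
\end{abstract}

\begin{keyword}
inapproximability \sep fixed-parameter tractability \sep circuit satisfiability \sep dispersers
\end{keyword}
\end{frontmatter}

\section{Introduction}

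An {\em fpt-algorithm} solves an instance $x$ with parameter $k$ in time $f(k)\cdot|x|^{O(1)}$, where $f$ is computable. For many optimization problems, such an algorithm is unlikely to decide whether the optimum is at most $k$. Parameterized approximation \cite{CGG} asks whether it can at least tell an optimum of $k$ from a much larger one. The most general problems of this kind are those on circuits. In \textsc{Monotone Circuit Satisfiability}, we want to satisfy a circuit without negations by setting as few inputs to 1 as possible. In \textsc{Antimonotone Circuit Satisfiability}, all the inputs are negated and we want to set as many of them to 1 as possible. The exact versions of both problems are W[P]-complete. Throughout the introduction, $N$ is the size of the circuit and $n$ is the number of its inputs.

Alekhnovich and Razborov \cite{AR} gave the first evidence that the monotone problem has no fpt 2-approximation. Eickmeyer et al.~\cite{EGG} excluded ratios polylogarithmic in $k$, assuming $\FPT\neq\WP$. Under the same assumption, Marx \cite{Marx} excluded every computable ratio $\rho(k)$. He also proved this for circuits of depth 4, assuming $\FPT\neq\textup{W[2]}$. Recently, Guruswami, Lin, Ren, and Zheng \cite{GLRZ} showed that Marx's reduction, with a different choice of parameters, excludes ratio $n^{o(1)}$, that is, $n^{\alpha(k)}$ for any computable $\alpha$ tending to 0. They point out that such a bound is implicit in \cite{KLM} under the assumption $\FPT\neq\textup{W[1]}$. For \textsc{Hitting Set}, which is the case of depth 2, almost logarithmic lower bounds are now known \cite{GR,LZ}. To our knowledge, ratio $N^{\delta}$ has not been excluded for any fixed $\delta>0$, even for unrestricted monotone circuits.

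Our first result closes the gap between $N^{o(1)}$ and the trivial ratio $N$. Unless $\FPT=\WP$, no fpt-algorithm distinguishes optimum at most $k$ from optimum more than $N^{1-\eps}$, for any $\eps>0$ (Theorem~\ref{th:mono}). The assumption cannot be weakened, since $\FPT=\WP$ would give an exact fpt-algorithm. In terms of $n$, we can say exactly how fast $\eps$ may decrease with $k$: the gap between $k$ and $n^{1-\gamma(k)/k}$ is tractable if $\gamma$ is bounded and hard otherwise (Theorem~\ref{th:mono-threshold}).

The proof starts with Marx's reduction, which gives a gap of $k$ versus $n^{1/k}$. Composing a circuit with itself, as done by Alekhnovich et al.~\cite{ABMP}, raises the gap to a power. However, it raises the number of inputs to the same power, so by itself it does not help. The observation behind our proof is that the cost of repeated composition is governed by the number of inputs, while the size of the circuit is paid only once. We therefore first reduce the number of inputs until it is almost equal to the gap, and compose afterwards. The inputs are reduced with a disperser whose degree depends only on $k$ and $\eps$. This disperser is due to Zuckerman \cite{Zuck}, building on \cite{BKSSW,Raz}; we include a version with explicit constants. Dispersers were used earlier by Umans \cite{Umans} to prove NP-hardness of ratio $n^{1/5-\eps}$ for a variant of our problem, where the circuit may contain negations but is promised to compute a monotone function. That result does not concern instances with small optimum.

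For antimonotone circuits, Marx \cite{Marx} excluded every ratio $\rho(k)$ assuming $\FPT\neq\textup{W[1]}$. Our second result weakens the assumption to $\FPT\neq\WP$ and makes the gap almost as large as possible: it is hard to find a solution of weight $k$ even if there is one of weight $N^{1-\eps}$ (Theorem~\ref{th:anti}). The threshold in terms of $n$ is the same as in the monotone case. The proof is a reduction from the monotone problem, based on the norm graphs of Koll\'ar, R\'onyai, and Szab\'o \cite{KRS}.

The hard antimonotone circuits can have constant depth, assuming $\FPT\neq\textup{W[2]}$, but the depth of our monotone circuits grows with $k$. Our third result shows that this is unavoidable. For monotone circuits of fixed depth and every $\eps>0$, a solution of weight $k^{O(1)}N^{\eps}$ can be found in polynomial time if the optimum is at most $k$ (Theorem~\ref{th:alg}). Previously, an fpt $O(2^k\log n)$-approximation was known for AND-OR-AND circuits \cite{GLRZ}. For larger depth, the known ratios were fixed powers of $N$, such as $\widetilde O(N^{1/3})$ for depth 4, achieved in polynomial time and for arbitrary optimum \cite{CMV}. Thus the $n^{o(1)}$ lower bound of \cite{GLRZ} is optimal at every fixed depth of at least 4. On the other hand, ratio $N^{1-\eps}$ is hard as soon as the depth may grow with $k$, however slowly (Corollary~\ref{cor:mono-depth}).

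We do not know on which side monotone formulas of unbounded depth fall. Our results also give no new bounds for \textsc{Hitting Set}, for \textsc{Independent Set}, or for the \textsc{Threshold Set} problem of \cite{Marx}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Circuits.} A {\em monotone circuit} is a directed acyclic graph consisting of input nodes, AND nodes, and OR nodes, with one node designated as the output. An {\em antimonotone circuit} is obtained from a monotone one by negating every input. The {\em depth} is the length of the longest directed path. The {\em size} $|C|$ is the number of nodes plus the number of edges; counting the edges only makes the hardness results stronger. Inputs need not be used. For convenience, we allow constants and AND/OR nodes of indegree 1. Unless the circuit computes a constant function, these can be removed without increasing the size or the depth.

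We write $[n]=\{1,\dots,n\}$ and identify an assignment with the set $S$ of inputs having value 1. The set $S$ is a {\em solution} if $C(S)=1$, and its {\em weight} is $|S|$. For a monotone circuit, $\opt(C)$ is the minimum weight of a solution, or $\infty$ if there is none. For an antimonotone circuit, it is the maximum weight, or 0 if there is none. Deciding $\opt(C)\le k$ for monotone circuits is W[P]-complete with parameter $k$. It is W[2]-hard already for depth 2, as this case contains \textsc{Hitting Set} \cite{FG}.

\textbf{Parameterized approximation.} Let $B$ be a threshold that may depend on $k$, on $|C|$, and on the number $n$ of inputs of $C$. We study the following two promise problems with parameter $k$.

\probdef{
\textsc{$B$-Gap Monotone Circuit Satisfiability}

\begin{tabularx}{\linewidth}{rX}
{\em Input:} & A monotone circuit $C$ and an integer $k\ge1$\\
{\em Accept:} & if $\opt(C)\le k$\\
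{\em Reject:} & if $\opt(C)>\max\{k,B\}$
\end{tabularx}}

\probdef{
\textsc{$B$-Gap Antimonotone Circuit Satisfiability}

\begin{tabularx}{\linewidth}{rX}
{\em Input:} & An antimonotone circuit $C$ and an integer $k\ge1$\\
{\em Accept:} & if $\opt(C)\ge\max\{k,B\}$\\
{\em Reject:} & if $\opt(C)<k$
\end{tabularx}}

Instances whose size is bounded by a computable function of $k$ can be solved by brute force. Therefore, an fpt cost approximation with any ratio $\rho(k)$, in the sense of \cite{CGG,Marx}, solves the corresponding gap problem with $B=|C|^{1/2}$. Similarly, an fpt approximation for the monotone problem with ratio $\rho(k)|C|^{1-\eps}$ solves the gap problem with $B=|C|^{1-\eps/2}$.

\textbf{Padding.} All our reductions start from a monotone circuit $C$ with $n$ inputs. We say that $n$ is {\em large} in terms of some parameters if it exceeds a suitable computable function of them. Adding unused inputs does not change $\opt(C)$. Hence in an fpt-reduction we may assume that $n$ is large in terms of $k$ and that $|C|\le 2n$. We also use that for every $x\ge1$ there is a prime between $x$ and $4x$. The finite fields that we need have size polynomial in $n$, so they can be constructed by exhaustive search.

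\section{Monotone problems}\label{sec:mono}

The goal of this section is the following theorem.

\begin{thm}\label{th:mono}
For every $\eps>0$, \textsc{$|C|^{1-\eps}$-Gap Monotone Circuit Satisfiability} has no fpt-algorithm, unless $\FPT=\WP$.
\end{thm}

The reduction is assembled from four transformations. The first one is Marx's construction \cite{Marx}, used with a polynomially large hash range as in \cite{GLRZ}.

\begin{lemma}\label{lem:hash}
Let $C$ be a monotone circuit with $n$ inputs, where $|C|\le2n$ and $n$ is large in terms of $k$. In polynomial time we can construct a monotone circuit $C_1$ on the same inputs, with $|C_1|\le n^6$ and depth larger by at most $2$, such that
\begin{enumerate}
\item[(1)] if $\opt(C)\le k$, then $\opt(C_1)\le k$, and
\item[(2)] if $\opt(C)>k$, then $\opt(C_1)>n^{1/k}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $\ell=\lceil n^{1/k}\rceil$ and let $p$ be a prime with $k\ell^2<p\le2k\ell^2$. As $p^k\ge n$, we can assign distinct polynomials $f_a$ over $F_p$ of degree less than $k$ to the inputs $a\in[n]$. For $z\in F_p$ and $t\in F_p^k$, let $U_{z,t}=\{a: f_a(z)\in\{t_1,\dots,t_k\}\}$. Define
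\[
C_1(S):=\bigwedge_{z\in F_p}\ \bigvee_{t\in F_p^k}C(S\cap U_{z,t}).
\]
This circuit uses $p^{k+1}\le(8k)^{k+1}n^4$ copies of $C$, so its size is at most $n^6$ for large $n$.

If $S$ is a solution of $C$ with $|S|\le k$, then for every $z$ there is a $t$ with $S\subseteq U_{z,t}$. This proves (1). For (2), let $S$ be a solution of $C_1$ with $|S|\le\ell$. Two distinct polynomials agree on at most $k-1$ points, and $(k-1)\binom{\ell}{2}<p$. Thus there is a $z$ for which $a\mapsto f_a(z)$ is injective on $S$. For this $z$, every set $S\cap U_{z,t}$ has at most $k$ elements, and one of these sets satisfies $C$.
\qed\end{pf}

The next two transformations decrease the number of inputs. Suppose that every input $a$ of $C$ is assigned a subset $\Gamma(a)$ of a set $Y$, with $|\Gamma(a)|\le r$. Replacing $a$ with the conjunction of $\Gamma(a)$ gives a monotone circuit $C_\Gamma$ with input set $Y$:
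\[
C_\Gamma(T)=C(\{a:\Gamma(a)\subseteq T\}).
\]
We have $\opt(C_\Gamma)\le r\cdot\opt(C)$ and $|C_\Gamma|\le|C|+rn+|Y|$, and the depth grows by at most 1. To bound $\opt(C_\Gamma)$ from below, we need to know that a small set $T$ contains only few of the sets $\Gamma(a)$. Following Zuckerman \cite{Zuck}, we obtain this first from point-line incidences and then from walks in an expander. We use the following case of a theorem of Stevens and de Zeeuw.

\begin{proposition}[{\cite[Theorem 3]{SdZ}}]\label{prop:inc}
There are constants $c_1,c_2>0$ such that the following holds for every prime $p$ and every integer $2\le\ell\le c_1p^{15/11}$. A set of at most $\ell$ points and a set of at most $\ell$ lines in $F_p^2$ determine at most $c_2\ell^{22/15}$ incidences.
\end{proposition}

\begin{lemma}\label{lem:inc}
Let $0<\lambda\le2/3$ be rational and let $C$ be a monotone circuit with $n$ inputs, where $n$ is large in terms of $\lambda$. In polynomial time we can construct a monotone circuit $C'$ with $m$ inputs, where $n^{2/3}\le m\le n$, with $|C'|\le4|C|$ and depth larger by at most $1$, such that
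\begin{enumerate}
\item[(1)] $\opt(C')\le2\,\opt(C)$, and
\item[(2)] if $\opt(C)>n^\lambda$, then $\opt(C')>m^{1.02\lambda}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $p$ be a prime with $n^{1/3}\le p\le4n^{1/3}$. Let $Y$ consist of the points and the nonvertical lines of $F_p^2$, so $m=2p^2\le32n^{2/3}\le n$. There are $p^3\ge n$ incident point-line pairs in $Y$. We choose the sets $\Gamma(a)$ to be distinct such pairs and let $C'=C_\Gamma$. Only (2) needs a proof.

Let $\ell=\lfloor m^{1.02\lambda}\rfloor$. For large $n$ we have $2\le\ell\le2p^{1.36}\le c_1p^{15/11}$. By Proposition~\ref{prop:inc}, the number of sets $\Gamma(a)$ contained in a set $T\subseteq Y$ with $|T|\le\ell$ is at most
\[
c_2\ell^{22/15}\le c_2(32n^{2/3})^{1.496\lambda}\le32c_2n^{0.998\lambda}\le n^\lambda .
\]
Hence $T$ is not a solution of $C'$ if $\opt(C)>n^\lambda$.
\qed\end{pf}

Repeated use of Lemma~\ref{lem:inc} raises the exponent to $1.02\cdot2/3=0.68$. Since this is more than $2/3$, one further step takes it close to 1. We use the standard spectral bound for walks staying in a set (see \cite{AKS}), in a Cayley graph of the type constructed in \cite{AGHP}.

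\begin{lemma}\label{lem:walk}
Let $D\ge2$ be an integer and let $C$ be a monotone circuit with $n$ inputs, where $n$ is large in terms of $D$. In polynomial time we can construct a monotone circuit $C'$ with $m$ inputs, where $n^{1/3}\le m\le n$, with $|C'|\le(D+3)|C|$ and depth larger by at most $1$, such that
\begin{enumerate}
\item[(1)] $\opt(C')\le(D+1)\opt(C)$, and
\item[(2)] if $\opt(C)>n^{0.68}$, then $\opt(C')>m^{1-1/D}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $q$ be a prime with $n^{1/(3D)}\le q\le4n^{1/(3D)}$ and let $Y=F_q^D$, so $m=q^D\le4^Dn^{1/3}\le n$. A step with label $(t,z)\in F_q^2$ leads from $v\in Y$ to $v+t(1,z,\dots,z^{D-1})$. A {\em walk} consists of a starting vertex and a sequence of $D$ labels. There are $q^{3D}\ge n$ walks. We assign distinct walks to the inputs, let $\Gamma(a)$ be the set of at most $D+1$ vertices visited by the walk of $a$, and let $C'=C_\Gamma$. Again, only (2) needs a proof.

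Let $M$ be the transition matrix of a step with a uniformly random label. This matrix is symmetric, and the characters $v\mapsto e^{2\pi i\langle u,v\rangle/q}$ for $u\in F_q^D$ form an orthogonal basis of eigenvectors. Averaging over $t$ shows that the eigenvalue belonging to $u$ is the fraction of elements $z$ with $\sum_{j=1}^Du_jz^{j-1}=0$. For $u\ne0$, this is between 0 and $(D-1)/q$. Thus $M$ is the sum of the matrix with all entries $1/m$ and a matrix of operator norm at most $(D-1)/q$.

Let $T\subseteq Y$ with $|T|\le m^{1-1/D}=q^{D-1}$. The principal submatrix $M_T$ indexed by $T$ has norm at most $|T|/m+(D-1)/q\le D/q$. Therefore, the number of walks that stay in $T$ is
\[
q^{2D}\,\mathbf 1^{\top}M_T^D\mathbf 1\le q^{2D}\,|T|\,(D/q)^D\le D^Dq^{2D}\le(16D)^Dn^{2/3}\le n^{0.68}.
\]
Hence $T$ is not a solution of $C'$ if $\opt(C)>n^{0.68}$.
\qed\end{pf}

The last transformation is the composition used in \cite{ABMP}. What matters for us is that $|C|$ appears only to the first power in the bound on the size.

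\begin{lemma}\label{lem:comp}
Let $C$ be a monotone circuit with $m\ge2$ inputs and depth $d$, and let $b\ge1$. There is a monotone circuit $C^{(b)}$ of size at most $m^b|C|$ and depth at most $bd$ with $\opt(C^{(b)})=\opt(C)^b$. It can be constructed in time polynomial in $m^b|C|$.
\end{lemma}
\begin{pf}
Let $C^{(1)}=C$. To obtain $C^{(b+1)}$, replace the inputs of $C$ with the outputs of $m$ copies of $C^{(b)}$ having disjoint sets of inputs. A set is a solution exactly if the copies it satisfies form a solution of $C$. Thus $\opt(C^{(b+1)})=\opt(C)\cdot\opt(C^{(b)})$. The circuit $C^{(b)}$ consists of $1+m+\dots+m^{b-1}\le m^b$ copies of $C$, arranged in $b$ layers.
\qed\end{pf}

\begin{pfmono}
We may assume that $\eps<1$ is rational. Let $(C,k)$ be an instance of the exact problem, where $k\ge2$, the number $n$ of inputs is large in terms of $k$, and $|C|\le2n$. We construct a monotone circuit $C'$ and an integer $k'$, the latter depending only on $k$ and $\eps$, such that
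\begin{enumerate}
\item[(1)] if $\opt(C)\le k$, then $\opt(C')\le k'$, and
\item[(2)] if $\opt(C)>k$, then $\opt(C')>\max\{k',|C'|^{1-\eps}\}$.
\end{enumerate}

Let $\lambda_0=1/k$ and $\lambda_{i+1}=1.02\min\{\lambda_i,2/3\}$. There is an $r=O(\log k)$ with $\lambda_r=0.68$. Take the circuit $C_1$ of Lemma~\ref{lem:hash} and apply Lemma~\ref{lem:inc} to it $r$ times, with $\lambda=\min\{\lambda_i,2/3\}$ for $i=0,\dots,r-1$. The result is a circuit $C_2$ with $n_2$ inputs such that, for $k_2=2^rk$,
\begin{equation}\label{eq:c2}
\opt(C)\le k\ \Longrightarrow\ \opt(C_2)\le k_2,
\qquad
\opt(C)>k\ \Longrightarrow\ \opt(C_2)>n_2^{0.68}.
\end{equation}
Next, apply Lemma~\ref{lem:walk} to $C_2$ with $D=\lceil2/\eps\rceil$, obtaining a circuit $C_3$ with $m$ inputs. Every circuit in this sequence has at least $n^\alpha$ and at most $n$ inputs, where $\alpha=(2/3)^r/3$ depends only on $k$. Thus the lemmas are applicable if $n$ is large in terms of $k$. We also have $|C_3|\le(D+3)4^rn^6\le n^7$.

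Let $b$ be the smallest integer with $m^b\ge n^{14/\eps}$. Then $b\le b_0:=\lceil14/(\alpha\eps)\rceil$ and $m^b\le n^{1+14/\eps}$. We set
\[
C':=C_3^{(b)},\qquad k':=((D+1)k_2)^{b_0}.
\]
By Lemma~\ref{lem:comp}, we have $|C'|\le m^bn^7\le n^{8+14/\eps}$. The exponent does not depend on $k$, so this is an fpt-reduction.

To prove (1), observe that $\opt(C_3)\le(D+1)k_2$ in this case, and hence $\opt(C')\le k'$. To prove (2), observe that $\opt(C_3)>m^{1-1/D}\ge m^{1-\eps/2}$ in this case. The choice of $b$ gives $|C'|\le m^bn^7\le m^{b(1+\eps/2)}$. Since $(1-\eps)(1+\eps/2)\le1-\eps/2$, we get
\[
\opt(C')>m^{b(1-\eps/2)}\ge|C'|^{1-\eps}.
\]
Finally, $m^{b(1-\eps/2)}\ge n\ge k'$, as $n$ is large.
\qed\end{pfmono}

In Lemma~\ref{lem:walk}, the parameter grows only linearly with $D$. This lets us determine the exact threshold in terms of the number of inputs.

\begin{thm}\label{th:mono-threshold}
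Let $\gamma:\mathbb N\to\mathbb N$ be computable. If $\gamma$ is bounded, then \textsc{$n^{1-\gamma(k)/k}$-Gap Monotone Circuit Satisfiability} has an fpt-algorithm. If $\gamma$ is unbounded, then it has none, unless $\FPT=\WP$.
\end{thm}
\begin{pf}
Let $B=n^{1-\gamma(k)/k}$ and $\beta=\max\{1,\lfloor B/k\rfloor\}\ge B/(2k)$. Partition the inputs into $\lceil n/\beta\rceil\le3kn^{\gamma(k)/k}$ blocks of size at most $\beta$. Accept if the union of some at most $k$ blocks is a solution. Such a union exists if $\opt(C)\le k$, and it has weight at most $k\beta\le\max\{k,B\}$. The running time is $(3k)^kn^{\gamma(k)}|C|^{O(1)}$, which proves the first statement.

Suppose now that $\gamma$ is unbounded, and consider the circuit $C_2$ and the integer $k_2$ of \eqref{eq:c2}. Find a $k'\ge3k_2$ with $\gamma(k')\ge2k_2$, and let $D=\lfloor k'/k_2\rfloor-1\ge2$. Then $(D+1)k_2\le k'\le2Dk_2$, and hence $\gamma(k')/k'\ge1/D$. Apply Lemma~\ref{lem:walk} to $C_2$ with this $D$, obtaining a circuit with $m$ inputs. If $\opt(C)\le k$, then its optimum is at most $k'$. Otherwise its optimum is more than $m^{1-1/D}$, which is at least $\max\{k',m^{1-\gamma(k')/k'}\}$ for large $n$.
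\qed\end{pf}

Let us examine the depth in the proof of Theorem~\ref{th:mono}. If $C$ is a \textsc{Hitting Set} instance, then $C'$ has depth at most $b_0(r+5)$, which is a computable function of $k$. Claims (1) and (2) remain true if we replace $k'$ with any larger value computable from $k$ and take $n$ correspondingly large. Given an unbounded computable function $d$, we can therefore ensure $d(k')\ge b_0(r+5)$.

\begin{corollary}\label{cor:mono-depth}
Let $\eps>0$ and let $d:\mathbb N\to\mathbb N$ be computable and unbounded. If \textsc{$|C|^{1-\eps}$-Gap Monotone Circuit Satisfiability} has an fpt-algorithm for instances of depth at most $d(k)$, then $\FPT=\textup{W[2]}$.
\end{corollary}

\section{Antimonotone problems}\label{sec:anti}

We now prove the counterpart of Theorem~\ref{th:mono} for the maximization problem.

\begin{thm}\label{th:anti}
For every $\eps>0$, \textsc{$|C|^{1-\eps}$-Gap Antimonotone Circuit Satisfiability} has no fpt-algorithm, unless $\FPT=\WP$.
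\end{thm}

The inputs of the antimonotone circuit will be subsets of the inputs of a monotone circuit $C_1$. A collection of subsets will be accepted only if its intersection satisfies $C_1$. We need a family in which every $k$-element set is contained in many members, while a few suitably different members always have a very small intersection. Such a family can be defined using the norm $\Nm(x)=x^{1+q+\dots+q^{s-1}}$, which maps $F_{q^s}$ to $F_q$.

\begin{proposition}[\cite{KRS}]\label{prop:norm}
Let $u_1,\dots,u_s\in F_{q^s}$ be distinct and let $b_1,\dots,b_s\in F_q$. At most $s!$ elements $x\in F_{q^s}$ satisfy $\Nm(x+u_j)=b_j$ for every $j\in[s]$.
\end{proposition}
\begin{pf}
Koll\'ar, R\'onyai, and Szab\'o \cite[Theorem 3.3]{KRS} prove the following over any field. If $a_{ij}\neq a_{ij'}$ for every $i$ and every $j\neq j'$, then the system $\prod_{i=1}^s(x_i-a_{ij})=b_j$ ($j\in[s]$) has at most $s!$ solutions $(x_1,\dots,x_s)$. As $x\mapsto x^q$ is a field automorphism, we can apply this with $x_i=x^{q^{i-1}}$ and $a_{ij}=-u_j^{q^{i-1}}$.
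\qed\end{pf}

\begin{lemma}\label{lem:anti}
Let $s\ge2k$ and let $C$ be a monotone circuit with $n$ inputs, where $|C|\le2n$ and $n$ is large in terms of $k$ and $s$. In polynomial time we can construct an antimonotone circuit $A$ with $m$ inputs, where $n\le m\le n^2$ and $|A|\le m^7$, such that
\begin{enumerate}
\item[(1)] if $\opt(C)\le k$, then $\opt(A)\ge m^{1-k/s}$, and
\item[(2)] if $\opt(C)>k$, then $\opt(A)<s$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $C_1$ be the circuit of Lemma~\ref{lem:hash}. Choose a prime $q$ with $n^{1/s}\le q\le4n^{1/s}$, and identify the inputs of $C_1$ with a subset $V$ of $F_{q^s}$. The inputs of $A$ are the pairs $(u,t)\in F_{q^s}\times F_q^k$. Their number is $m=q^{s+k}$, so $n\le m\le4^{s+k}n^{3/2}\le n^2$. For every such pair, let
\[
V_{u,t}=\{a\in V:\Nm(a+u)\in\{t_1,\dots,t_k\}\}.
\]
A set $T$ of pairs is a solution of $A$ if the first components of its pairs are distinct and $\bigcap_{(u,t)\in T}V_{u,t}$ satisfies $C_1$. Here the empty intersection is $V$.

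The first condition is the conjunction of the clauses $\bar y_{u,t}\vee\bar y_{u,t'}$ for $t\ne t'$. The second is expressed by replacing each input $a$ of $C_1$ with the conjunction of $\bar y_{u,t}$ over all pairs with $a\notin V_{u,t}$. Thus $A$ is antimonotone and has size $n^6+O(m^2)\le m^7$.

To prove (1), let $W$ be a solution of $C_1$ with $|W|\le k$. For every $u\in F_{q^s}$, we can choose a $t$ with $W\subseteq V_{u,t}$. The chosen pairs form a solution of $A$ of weight $q^s=m^{s/(s+k)}\ge m^{1-k/s}$.

To prove (2), suppose that $\opt(A)\ge s$. By antimonotonicity, there is a solution $T$ of weight exactly $s$; let $u_1,\dots,u_s$ be its distinct first components. For an element $a$ of the intersection, there are at most $k^s$ possibilities for the tuple $(\Nm(a+u_j))_{j\in[s]}$. By Proposition~\ref{prop:norm}, the intersection has at most $k^ss!\le n^{1/k}$ elements. As it satisfies $C_1$, Lemma~\ref{lem:hash} implies $\opt(C)\le k$.
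\qed\end{pf}

It remains to make the size of the circuit close to the number of its inputs. We use an analog of the lexicographic product of graphs.

\begin{pfanti}
Assume that $\eps<1$ is rational. Let $(C,k)$ be a padded instance of the exact monotone problem, and let $A$ be the circuit of Lemma~\ref{lem:anti} for $s=\lceil2k/\eps\rceil$. Identify the inputs of $A$ with $[m]$ and let $b=\lceil14/\eps\rceil$. For a set $S\subseteq[m]^b$ and a sequence $P$ over $[m]$ of length less than $b$, let $S_P$ be the set of those $a\in[m]$ for which $Pa$ is a prefix of a member of $S$. We define
\[
A'(S):=\bigwedge_PA(S_P),\qquad k':=s^b.
\]
In the copy of $A$ belonging to $P$, the negated input $a$ is replaced with the conjunction of the negated inputs of $A'$ having prefix $Pa$. Thus $A'$ is antimonotone. There are at most $2m^{b-1}$ copies of $A$, and the remaining nodes and edges number $O(bm^b)$. For large $n$, it follows that $|A'|\le m^{b+7}\le m^{b(1+\eps/2)}$. Since $b$ is a constant, the construction is an fpt-reduction.

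Suppose that $\opt(C)\le k$, and let $T$ be a solution of $A$ of weight at least $m^{1-\eps/2}$. For $S=T^b$, every $S_P$ is either $T$ or empty, so $S$ is a solution of $A'$. Its weight is at least $m^{b(1-\eps/2)}\ge\max\{k',|A'|^{1-\eps}\}$. Suppose now that $\opt(C)>k$. If $S$ is a solution of $A'$, then $|S_P|<s$ for every $P$, and hence $|S|<s^b=k'$.
\qed\end{pfanti}

\begin{thm}\label{th:anti-threshold}
Let $\gamma:\mathbb N\to\mathbb N$ be computable. If $\gamma$ is bounded, then \textsc{$n^{1-\gamma(k)/k}$-Gap Antimonotone Circuit Satisfiability} has an fpt-algorithm. If $\gamma$ is unbounded, then it has none, unless $\FPT=\WP$.
\end{thm}
\begin{pf}
Let $B$ and $\beta$ be as in the proof of Theorem~\ref{th:mono-threshold}. This time, partition the inputs into $\beta$ blocks of size at most $3kn^{\gamma(k)/k}$. A solution of weight at least $\max\{k,B\}\ge k\beta$ has $k$ elements in one block, and these also form a solution. Thus it suffices to try the $k$-element subsets of each block, which takes time $(3k)^kn^{\gamma(k)}|C|^{O(1)}$.

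If $\gamma$ is unbounded, then we apply Lemma~\ref{lem:anti} with some $s\ge2k$ satisfying $\gamma(s)\ge k$, and take $s$ as the new parameter. The reduction is correct because $m^{1-k/s}\ge\max\{s,m^{1-\gamma(s)/s}\}$ for large $n$.
\qed\end{pf}

In contrast to Section~\ref{sec:mono}, these constructions add only a constant to the depth. Counting the negations, the depth of $A$ exceeds that of $C$ by at most 5, and $A'$ adds 2 more. Starting from \textsc{Hitting Set}, we obtain the following.

\begin{corollary}\label{cor:anti-depth}
Let $\eps>0$. If \textsc{$|C|^{1-\eps}$-Gap Antimonotone Circuit Satisfiability} has an fpt-algorithm for instances of depth at most $9$, then $\FPT=\textup{W[2]}$.
\end{corollary}

\section{Monotone problems of bounded depth}\label{sec:alg}

In this section we show that Corollary~\ref{cor:anti-depth} has no monotone analog.

\begin{thm}\label{th:alg}
For every $d\ge1$ and $\eps>0$, there are a constant $c$ and a polynomial-time algorithm with the following property. Given a monotone circuit $C$ of depth at most $d$ and an integer $k\ge1$ with $\opt(C)\le k$, the algorithm finds a solution of weight at most $(2k)^c|C|^\eps$.
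\end{thm}

The algorithm rounds a linear program in the style of Sherali and Adams \cite{SA}. The rounding conditions on samples until the choice made at an OR node says little about further samples. This is in the spirit of the correlation rounding of Barak, Raghavendra, and Steurer \cite{BRS}.

We may assume that $C$ contains no constants, that $k\le n$, and that $N:=|C|\ge2$. Unfold $C$ into a formula, that is, a rooted tree whose leaves are labeled with inputs. By inserting AND nodes with a single child, we can ensure that every leaf is at distance exactly $d$ from the root. Every node has at most $N$ children, so there are at most $N^{d+1}$ nodes. The {\em height} of a node is its distance from the leaves below it. We set
\[
\tau=\left\lceil\frac{2(d+1)}{\eps}\right\rceil+1,\qquad
R=\tau^d,\qquad
K=\left\lceil(4N)^{1/(\tau-1)}\right\rceil,\qquad
\delta_0=\frac1{2k},\qquad
\delta_h=\frac{\delta_{h-1}^{\tau}}{10}\quad(h\ge1).
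\]
Note that $R$ is a constant and that $K^\tau\ge4NK$.

The linear program has a variable $z_v(I)\ge0$ for every node $v$ and every sequence $I$ over $[n]$ of length at most $R$. We denote concatenation by juxtaposition and the empty sequence by $\emptyset$. The constraints are
\begin{align}
z_{\textup{root}}(\emptyset)&=1,\label{eq:lp1}\\
z_v(I)&=\textstyle\sum_{a\in[n]}z_v(Ia)&&\text{if $|I|<R$,}\label{eq:lp2}\\
z_v(I)&=z_w(I)&&\text{if $v$ is an AND node and $w$ is a child of $v$,}\label{eq:lp3}\\
z_v(I)&=\textstyle\sum_{w\text{ child of }v}z_w(I)&&\text{if $v$ is an OR node,}\label{eq:lp4}\\
z_v(Ia)&\ge z_v(I)/k&&\text{if $v$ is a leaf with label $a$ and $|I|<R$.}\label{eq:lp5}
\end{align}
This program has polynomial size. To see that it is feasible, let $W$ be a solution with $|W|\le k$. Mark the root, every child of a marked AND node, and one child satisfied by $W$ of every marked OR node. Set $z_v(I)=|W|^{-|I|}$ if $v$ is marked and all the entries of $I$ are in $W$, and set $z_v(I)=0$ otherwise. All the constraints are then satisfied.

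Fix any feasible solution $z$ and let $\mu=z_{\textup{root}}$. By \eqref{eq:lp3} and \eqref{eq:lp4}, we have $z_w\le z_v\le\mu$ whenever $w$ is a child of $v$. If $z_v(I)>0$, then we write $z_v(J\mid I)=z_v(IJ)/z_v(I)$. By \eqref{eq:lp2}, this is a probability distribution on the sequences $J$ of any fixed length at most $R-|I|$. The distributions for shorter lengths are marginals of those for longer ones. For a set $E$ of sequences of the same length, $z_v(E\mid I)$ is the probability of $E$.

\begin{definition}\label{def:active}
Let $v$ be a node of height $h$ and let $|I|+\tau^h\le R$. We say that $v$ is {\em active at $I$} if $z_v(I)>0$ and
\[
z_v(E\mid I)\le K\mu(E\mid I)+\delta_h\qquad\text{for every $E\subseteq[n]^{\tau^h}$.}
\]
\end{definition}

This can be tested in polynomial time, as it suffices to check the set $E=\{J:z_v(J\mid I)>K\mu(J\mid I)\}$. The root is active at $\emptyset$. If an AND node is active at $I$, then so are its children, by \eqref{eq:lp3} and $\delta_h\le\delta_{h-1}$. The next lemma handles the OR nodes. For $h\ge1$, we divide a sequence $J\in[n]^{\tau^h}$ into $\tau$ blocks of length $\tau^{h-1}$ and denote the first $t$ blocks by $J_{\le t}$.

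\begin{lemma}\label{lem:or}
Let $v$ be an OR node of height $h$ that is active at $I$. Let $G_v$ be the set of those $J\in[n]^{\tau^h}$ for which some child of $v$ is active at $IJ_{\le t}$ for some $0\le t<\tau$. Then $\mu(G_v\mid I)\ge\delta_h/K$.
\end{lemma}
\begin{pf}
Since $v$ is active at $I$, it is enough to show that $z_v(G_v\mid I)\ge2\delta_h$. Suppose that this is false. Choose a random child $Y$ of $v$ and a random $X\in[n]^{\tau^h}$ with
\[
\Pr[Y=w,\ X=J]=z_w(IJ)/z_v(I).
\]
By \eqref{eq:lp4}, this is a probability distribution and $X$ is distributed according to $z_v(\cdot\mid I)$. For $0\le t\le\tau$, let
\[
\rho_t=\frac{z_Y(IX_{\le t})/z_v(I)}{\mu(X_{\le t}\mid I)}.
\]
The numerator and the denominator are positive with probability 1. Let $\mathcal E_t$ be the event that $\rho_0\ge1/(2N)$ and $\rho_{i+1}>K\rho_i$ for every $0\le i<t$. We derive contradictory bounds on $\Pr[\mathcal E_\tau]$.

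For the lower bound, observe that $\rho_0$ is the probability of the child that was chosen. There are at most $N$ children, so $\Pr[\mathcal E_0]\ge1/2$. For $t<\tau$, the event $\mathcal E_t$ is determined by the pair $(Y,X_{\le t})$. Condition on a value $(w,J)$ of this pair that has positive probability and for which $w$ is not active at $IJ$. The next block $Q$ of $X$ has distribution $z_w(\cdot\mid IJ)$, and
\[
\frac{\rho_{t+1}}{\rho_t}=\frac{z_w(Q\mid IJ)}{\mu(Q\mid IJ)}.
\]
As $w$ is not active at $IJ$, there is a set $E$ of blocks with $z_w(E\mid IJ)>K\mu(E\mid IJ)+\delta_{h-1}$. The blocks of $E$ for which the ratio above is at most $K$ contribute at most $K\mu(E\mid IJ)$ to the left-hand side. Hence $\rho_{t+1}>K\rho_t$ holds with conditional probability more than $\delta_{h-1}$. On the other hand, $Y$ can be active at $IX_{\le t}$ only if $X\in G_v$, which has probability less than $2\delta_h$. Therefore,
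\[
\Pr[\mathcal E_{t+1}]\ge\delta_{h-1}\bigl(\Pr[\mathcal E_t]-2\delta_h\bigr).
\]
Iterating this inequality and using $\delta_{h-1}\le1/2$, we obtain
\[
\Pr[\mathcal E_\tau]\ge\frac{\delta_{h-1}^\tau}{2}-2\delta_h\sum_{i=1}^\tau\delta_{h-1}^i\ge5\delta_h-2\delta_h=3\delta_h.
\]

For the upper bound, observe that $\mathcal E_\tau$ implies $\rho_\tau>K^\tau/(2N)\ge2K$. Since $z_Y\le z_v$, it implies that $X$ belongs to the set $E^*=\{J:z_v(J\mid I)>2K\mu(J\mid I)\}$. As $v$ is active at $I$,
\[
z_v(E^*\mid I)\le K\mu(E^*\mid I)+\delta_h\le\tfrac12z_v(E^*\mid I)+\delta_h.
\]
Thus $\Pr[\mathcal E_\tau]\le z_v(E^*\mid I)\le2\delta_h$, a contradiction.
\qed\end{pf}

\begin{pfalg}
Let $L=(d+1)\ln N+1$. For every $0\le h\le d$ and every $I$ with $\mu(I)>0$ and $|I|+\tau^h\le R$, we compute a set $S(h,I)$ of inputs such that
\begin{enumerate}
\item[(1)] $S(h,I)$ satisfies every node of height $h$ that is active at $I$, and
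\item[(2)] $|S(h,I)|\le(\tau LK)^{h+1}/(\delta_0\cdots\delta_h)$.
\end{enumerate}

Let $S(0,I)$ be the set of labels of the leaves active at $I$. If $v$ is such a leaf and its label is $a$, then \eqref{eq:lp5} gives $1/k\le z_v(a\mid I)\le K\mu(a\mid I)+1/(2k)$. Hence $\mu(a\mid I)\ge\delta_0/K$, and there are at most $K/\delta_0$ such labels.

Let $h\ge1$, and consider the sets $G_v$ for the OR nodes $v$ of height $h$ active at $I$. There are at most $N^{d+1}$ of them, and by Lemma~\ref{lem:or} each has probability at least $\delta_h/K$ under $\mu(\cdot\mid I)$. By averaging, for every subcollection of these sets, some sequence in the support of $\mu(\cdot\mid I)$ lies in at least a $\delta_h/K$ fraction of them. Thus the greedy algorithm finds a nonempty set $H$ of at most $LK/\delta_h$ sequences from the support that intersects every $G_v$. We define
\[
S(h,I):=\bigcup_{J\in H}\ \bigcup_{t=0}^{\tau-1}S(h-1,IJ_{\le t}).
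\]
The sets on the right are defined, since $\mu(IJ_{\le t})>0$ and $|IJ_{\le t}|+\tau^{h-1}\le|I|+\tau^h$. Property (2) follows by induction. To prove (1), let $v$ be a node of height $h$ active at $I$. If $v$ is an AND node, then all its children are satisfied by $S(h-1,I)$, which is the term with $t=0$. If $v$ is an OR node, then $H$ contains a sequence $J\in G_v$, so some child of $v$ is satisfied by one of the sets $S(h-1,IJ_{\le t})$.

There are polynomially many pairs $(h,I)$, and each is processed in polynomial time. The algorithm outputs $S(d,\emptyset)$, which is a solution because the root is active at $\emptyset$. By the choice of $\tau$, we have $K^{d+1}=O(N^{\eps/2})$. Furthermore, $(\tau L)^{d+1}=O(N^{\eps/2})$ and $1/(\delta_0\cdots\delta_d)=(2k)^{O(1)}$. All the hidden constants depend only on $d$ and $\eps$, so (2) gives the required bound.
\qed\end{pfalg}

To solve the gap problem, run this algorithm with $\eps/2$ in place of $\eps$, and reject if the linear program is infeasible. Otherwise we obtain a solution of weight at most $(2k)^c|C|^{\eps/2}$. Either this bound is at most $|C|^\eps$ and we can accept, or $|C|$ is bounded by a function of $k$ and we can use brute force.

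\begin{corollary}\label{cor:alg}
For every $d\ge1$ and $\eps>0$, \textsc{$|C|^{\eps}$-Gap Monotone Circuit Satisfiability} has an fpt-algorithm for instances of depth at most $d$.
\end{corollary}

\end{document}
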